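\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathrm{P}}
\newcommand{\ph}{\mathrm{PH}}
\newcommand{\Sig}[1]{\Sigma^p_{#1}}
\newcommand{\Pii}[1]{\Pi^p_{#1}}
\newcommand{\Del}[1]{\Delta^p_{#1}}
\newcommand{\pone}{\p^{\Sig{k}[1]}}
\newcommand{\ptwo}{\p^{\Sig{k}[2]}}
\newcommand{\ptt}[1]{\p^{\Sig{k}}_{#1\text{-tt}}}
\newcommand{\pmix}[1]{\p^{(\Sig{#1},\Sig{k})}_{1,m\text{-tt}}}
\newcommand{\diffm}{\mathrm{DIFF}_m(\Sig{k})}
\newcommand{\codiffm}{\mathrm{coDIFF}_m(\Sig{k})}
\newcommand{\My}{M_{\mathrm{yes}}}
\newcommand{\Mn}{M_{\mathrm{no}}}

\title{A Short Proof of Downward Collapse\\ within the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
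\maketitle

\begin{abstract}
Hemaspaandra, Hemaspaandra, and Hempel proved that, for $k>2$,
$\pone=\ptwo$ implies $\Sig{k}=\Pii{k}=\ph$. We give a direct proof that
writes an arbitrary $\Pii{k}$ set as the union of two explicit $\Sig{k}$
sets. It uses no complete sets, no easy and hard strings, and no
self-reduction. A small change covers $k=2$, and the idea extends to $m$
versus $m+1$ queries.
\end{abstract}

\section{Introduction}

Most implications between collapses of complexity classes run upward. If
$\mathrm{NP}=\mathrm{coNP}$, for instance, then all higher levels of the
polynomial hierarchy equal NP. An implication in the other direction, from
the equality of larger classes to the equality of smaller ones, is called a
downward collapse. Few are known, and each can reveal that two seemingly
different open questions are the same. This paper concerns the first one
found among the bounded-query levels of the polynomial hierarchy, and how
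little is needed to prove it.

Write $\p^{\mathcal{C}[j]}$ for the sets decidable in polynomial time with
at most $j$ queries to a set in $\mathcal{C}$. Kadin~\cite{Kad88} showed by
his easy-hard technique that $\pone=\ptwo$ collapses the polynomial
hierarchy. Chang and Kadin~\cite{CK96} and Beigel, Chang, and
Ogiwara~\cite{BCO93} sharpened the collapse, though only to classes that
contain $\Sig{k+1}$. Hemaspaandra, Hemaspaandra, and Hempel~\cite{HHH99}
then proved that, for every $k>2$,
\[
\pone=\ptwo\ \Rightarrow\ \Sig{k}=\Pii{k}=\ph,
\]
together with a version for $m$ versus $m+1$ queries. Buhrman and
Fortnow~\cite{BF99} added the case $k=2$ of the displayed implication and
gave an oracle relative to which it fails for $k=1$. The case $k=2$ for all
$m$ followed in~\cite{HHH01}. See~\cite{HHH98} for a survey, and
\cite{Tri10} for a later extension to zero-error randomized simulations.

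The two proofs closest to ours are those of \cite{HHH99} and \cite{BF99},
the latter being the simplest earlier argument known to us. Both turn the
hypothesis into a many-one reduction to a complete set of a special form.
Both classify inputs as easy or hard by how that reduction behaves up to a
suitable length, and use a hard input to solve an initial segment of a
lower complete problem. In \cite{HHH99} the algorithm tests which case it is
in and, for a hard input, rewrites the queries of an oracle machine. Buhrman
and Fortnow avoid the test by running a self-reduction and checking the
witness it produces (see also \cite[Section~3]{HHH01}).

Two changes make this apparatus unnecessary. First, we apply the hypothesis
to the very predicate that defines the given $\Pii{k}$ set. There are then
no complete problems to pass between and no lengths to match up. Second, we
divide the cases according to \emph{what the oracle answers}. A one-query
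computation that receives the answer yes can be verified in $\Sig{k}$ as it
stands, and one that receives the answer no can be reproduced without the
oracle. So no normal form for one-query computations is needed.

Section~\ref{s:simple} gives the proof and its variant for $k=2$.
Section~\ref{s:general} treats $m$ versus $m+1$ queries, including the
weaker hypotheses considered in~\cite{HHH99}. The theorems are all known;
our contribution is the proofs.

\section{Simple Case}\label{s:simple}

The proof descends from Kadin's technique and keeps two ideas from its later
development. From \cite{HHH99} comes the use of an exclusive-or of a
$\Sig{k}$ question and a lower-level question, with the input serving as its
own advice. From \cite{BF99} comes the use of two conditions that each
suffice for membership, so that one never has to decide between them.

\begin{theorem}[{\cite[Theorem~2.1]{HHH99}}]\label{t:main}
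Let $k>2$. If $\pone=\ptwo$, then $\Sig{k}=\Pii{k}=\ph$.
\end{theorem}

We use only textbook facts about the hierarchy~\cite{Sto76,Wra76}. Its
levels are characterized by alternating polynomially bounded quantifiers
and are closed under union and intersection. The class
$\Del{k}=\p^{\Sig{k-1}}$ lies in $\Sig{k}\cap\Pii{k}$. If
$\Pii{k}\subseteq\Sig{k}$, then $\Sig{k}=\Pii{k}=\ph$. Predicates take the
values $0$ and $1$, and $u,v$ range over strings of length $p(|x|)$, where
$p$ is a suitable polynomial.

We may assume that a one-query machine $M$ always asks its query and obeys
its time bound whatever the answer. Its output on $z$ is $M(z)$. Its outputs
when the answer is forced to be yes or no are $\My(z)$ and $\Mn(z)$, and
both are computable in polynomial time.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $L\in\Pii{k}$, and choose a $\Pii{k-2}$ predicate $R$ with
\[
x\in L\iff(\forall u)(\exists v)\,R(x,u,v).
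\]
With two queries to $\Sig{k}$ one can output $R(x,u,v)$ if $x\in L$ and the
opposite bit if $x\notin L$. By hypothesis, a machine $M$ does the same with
one query. Thus, for all $x,u,v$,
\begin{equation}\label{e:M}
M(x,u,v)=R(x,u,v)\iff x\in L.
\end{equation}
We claim that $x\in L$ if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] For some $u,v$, the query of $M$ on $(x,u,v)$ has answer yes, and
$\My(x,u,v)=R(x,u,v)$.
\item[(b)] $\Mn(x,u,v)=R(x,u,v)$ for all $u,v$, and
$(\forall u)(\exists v)\,\Mn(x,u,v)$.
\end{enumerate}
Condition (a) implies $x\in L$ by \eqref{e:M}, and (b) implies $x\in L$ by
the choice of $R$. Conversely, let $x\in L$, so that $M(x,u,v)=R(x,u,v)$ for
all $u,v$. If the query has answer yes for some $u,v$, then (a) holds. If it
has answer no for all $u,v$, then (b) holds.

The oracle is in $\Sig{k}$, and comparing $\My$ or $\Mn$ with $R$ is a
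$\Del{k-1}$ test. So (a) is a $\Sig{k}$ condition and the first half of (b)
is a $\Pii{k-1}$ condition. The second half of (b) is a $\Pii{2}$ condition,
and $\Pii{2}\subseteq\Pii{k-1}\subseteq\Sig{k}$ since $k>2$. Hence
$L\in\Sig{k}$, and so $\Pii{k}\subseteq\Sig{k}$.
\end{proof}

We add two remarks. First, $k>2$ was needed only to pay for the quantifier
$(\exists v)$ in (b). That quantifier disappears if $M$ is asked for the
bits of a witness in place of the values of $R$. This gives the theorem of
Buhrman and Fortnow. The idea of checking a computed witness is theirs, but
here $M$ supplies the bits separately and drives no search.

\begin{theorem}[\cite{BF99}]\label{t:two}
Theorem~\ref{t:main} also holds for $k=2$.
\end{theorem}

\begin{proof}
The argument works for every $k\geq2$. Take $L$ and $R$ as above. Let
$f(x,u)$ be the lexicographically least $v$ satisfying $R(x,u,v)$, or the
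all-zero string if there is none. By prefix search, its $t$th bit $f_t(x,u)$
is a $\Del{k}$ predicate. So the hypothesis gives a one-query machine $M$
such that, for all $x$, $u$, and $1\leq t\leq p(|x|)$,
\[
M(x,u,t)=f_t(x,u)\iff x\in L.
\]
Let $g(x,u)$ be the string whose $t$th bit is $\Mn(x,u,t)$, and consider two
conditions.
\begin{enumerate}
\item[(a$'$)] For some $u,t$, the query of $M$ on $(x,u,t)$ has answer yes,
and $\My(x,u,t)=f_t(x,u)$.
\item[(b$'$)] $(\forall u)\,R(x,u,g(x,u))$.
\end{enumerate}
Each implies $x\in L$. If $x\in L$, then either some query has answer yes
and (a$'$) holds, or $g(x,u)=f(x,u)$ for all $u$ and (b$'$) holds. As (a$'$)
is a $\Sig{k}$ condition and (b$'$) is a $\Pii{k-1}$ condition,
$L\in\Sig{k}$.
\end{proof}

Second, both proofs relativize. In view of the oracle of \cite{BF99}, no
argument of this kind can reach $k=1$.

\section{General Case}\label{s:general}

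We now pass from one query to $m$ parallel queries. Nothing in
Section~\ref{s:simple} depends on this section. Two things change. The
single yes answer of condition (a) becomes a growing chain of sets of yes
answers; this is the standard mind-change technique (see~\cite{Bei91}).
Also, to cover the weaker hypotheses of \cite{HHH99}, condition (b) is
replaced by a lemma that works at any lower level of the hierarchy.

\begin{definition}[see \cite{CGH88,HHH99}]
Let $m\geq1$.
\begin{enumerate}
\item $\diffm$ consists of the sets $L_1-(L_2-(\cdots-L_m)\cdots)$ with
$L_1,\dots,L_m\in\Sig{k}$, and $\codiffm$ consists of their complements.
\item $\ptt{m}$ consists of the sets decidable in polynomial time with $m$
parallel queries to a $\Sig{k}$ set. The class $\pmix{i}$ allows one further
query, in parallel with the others, to a $\Sig{i}$ set.
\end{enumerate}
\end{definition}

When $L_1\supseteq\cdots\supseteq L_m$, a string belongs to
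$L_1-(L_2-(\cdots-L_m)\cdots)$ exactly if it belongs to an odd number of the
$L_r$.

\begin{theorem}[\cite{HHH99,HHH01}]\label{t:genmain}
Let $m\geq1$ and $k\geq2$. If $\ptt{m}=\ptt{(m+1)}$, then $\diffm=\codiffm$.
\end{theorem}

Since $\ptt{m}=\pmix{0}\subseteq\pmix{1}\subseteq\ptt{(m+1)}$, this follows
from the case $i=0$, $j=1$ of Theorem~\ref{t:gen} below. The lemma we need
checks a purported table of values against a self-reduction, in the manner
of Karp and Lipton~\cite{KL80}.

\begin{lemma}\label{l:table}
Let $0\leq i\leq k-2$, and let $L$ be a boolean combination of sets
$L_1,\dots,L_m\in\Sig{k}$. There is a $\Sig{i+1}$ predicate $A(x,q)$, where
$|q|$ is polynomially bounded in $|x|$, such that for every $\Del{i+1}$
predicate $B$ the set
\[
W=\{x\in L\mid B(x,q)=A(x,q)\text{ for all }q\}
\]
is in $\Del{k}$.
\end{lemma}

\begin{proof}
Let $s=k-i-1\geq1$. The statement $x\in L_r$ can be written as $s$
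alternating quantifiers over $u=(u_1,\dots,u_s)$, followed by
$(\exists v)R(x,r,u,v)$ or its negation, where $R$ is a $\Pii{i}$ predicate.
For $q=(r,u,w)$ with $|w|\leq p(|x|)$, let $A(x,q)$ say that $R(x,r,u,v)$
holds for some $v$ with prefix $w$. Suppressing $x,r,u$, we see by downward
induction on $|w|$ that $A$ is the only solution of
\[
A(w)=R(w)\ \text{ if } |w|=p(|x|),\qquad
A(w)=A(w0)\vee A(w1)\ \text{ if } |w|<p(|x|).
\]
So $B(x,\cdot)=A(x,\cdot)$ if and only if $B(x,\cdot)$ satisfies all these
equations. This is a $\Pii{i+1}$ condition, and $i+1\leq k-1$. When it
holds, we may replace $(\exists v)R(x,r,u,v)$ by $B(x,r,u,\epsilon)$, where
$\epsilon$ is the empty string. Each statement $x\in L_r$ then has $s$
alternating quantifiers before a $\Del{i+1}$ predicate, which places it at
level $s+i=k-1$. Hence $W$ is decidable in polynomial time with a
$\Sig{k-1}$ oracle.
\end{proof}

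The next theorem contains Theorems 2.4 and 3.6 of \cite{HHH99}, which assume
$i<k-2$; the case $i=k-2$ is due to \cite{BF99,HHH01}. Two steps of the
proof follow \cite{HHH01}: taking a maximum over all guesses, and adding the
remaining inputs to the outermost set.

\begin{theorem}\label{t:gen}
Let $m\geq1$ and $0\leq i<j<k$. If $\pmix{i}=\pmix{j}$, then
$\diffm=\codiffm$.
\end{theorem}

\begin{proof}
Let $L\in\codiffm$, and take $A$ from Lemma~\ref{l:table}. One query to
$\Sig{j}$ determines $A(x,q)$, and $m$ parallel queries to $\Sig{k}$
determine whether $x\in L$. So by hypothesis there is a $\pmix{i}$ machine
$M$ such that, for all $x$ and $q$,
\begin{equation}\label{e:gen}
M(x,q)=A(x,q)\iff x\in L.
\end{equation}
We may assume that $M$ asks exactly $m$ queries to $\Sig{k}$ and obeys its
time bound whatever the answers. Let $Y(x,q)\subseteq\{1,\dots,m\}$ index
those of the $m$ queries whose answer is yes. For any
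$Y\subseteq\{1,\dots,m\}$, let $M_Y(x,q)$ be the output when the $\Sig{i}$
query is answered truthfully and, among the other $m$, just those indexed by
$Y$ are answered yes. Each $M_Y$ is a $\Del{i+1}$ predicate. Call $Y$
\emph{good} for $(x,q)$ if $M_Y(x,q)=A(x,q)$. By \eqref{e:gen}, $Y(x,q)$ is
good if and only if $x\in L$.

A \emph{chain} of length $r\geq1$ for $(x,q)$ is a sequence
\[
\emptyset\neq Y_1\subsetneq\cdots\subsetneq Y_r\subseteq Y(x,q)
\]
in which $Y_t$ is good exactly when $t$ is odd. Let $c(x)\leq m$ be the
greatest length of a chain for any $(x,q)$, or $0$ if there is no chain.
Each set $T_r=\{x\mid c(x)\geq r\}$, $1\leq r\leq m$, is in $\Sig{k}$: guess
$q$ and $Y_1,\dots,Y_r$, test goodness in $\Del{k}$, and verify that the
queries indexed by $Y_r$ have answer yes. Let $W\subseteq L$ be the set that
Lemma~\ref{l:table} gives for $B=M_\emptyset$.

Suppose that $c(x)=r>0$, and take a chain of length $r$, say for $(x,q)$.
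Then $Y_r$ is good if and only if $Y(x,q)$ is, since otherwise appending
$Y(x,q)$ would give a longer chain. So $x\in L$ if and only if $r$ is odd.

Suppose that $c(x)=0$. If $x\in L$, then every $Y(x,q)$ is good and must
therefore be empty, or it would form a chain of length $1$. Thus
$M_\emptyset(x,\cdot)=A(x,\cdot)$. So in this case $x\in L$ if and only if
$x\in W$.

In both cases, $x\in L$ if and only if $x$ lies in an odd number of the
$\Sig{k}$ sets $T_1\cup W\supseteq T_2\supseteq\cdots\supseteq T_m$. Hence
$\codiffm\subseteq\diffm$, and taking complements gives equality.
\end{proof}

\begin{thebibliography}{CGH$^+$88}

\bibitem[BCO93]{BCO93}
R.~Beigel, R.~Chang, and M.~Ogiwara.
A relationship between difference hierarchies and relativized polynomial
hierarchies.
\emph{Mathematical Systems Theory}, 26(3):293--310, 1993.

\bibitem[Bei91]{Bei91}
R.~Beigel.
Bounded queries to SAT and the boolean hierarchy.
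\emph{Theoretical Computer Science}, 84(2):199--223, 1991.

\bibitem[BF99]{BF99}
H.~Buhrman and L.~Fortnow.
Two queries.
\emph{Journal of Computer and System Sciences}, 59(2):182--194, 1999.

\bibitem[CGH$^+$88]{CGH88}
J.~Cai, T.~Gundermann, J.~Hartmanis, L.~Hemachandra, V.~Sewelson, K.~Wagner,
and G.~Wechsung.
The boolean hierarchy I: Structural properties.
\emph{SIAM Journal on Computing}, 17(6):1232--1252, 1988.

\bibitem[CK96]{CK96}
R.~Chang and J.~Kadin.
The boolean hierarchy and the polynomial hierarchy: A closer connection.
\emph{SIAM Journal on Computing}, 25(2):340--354, 1996.

\bibitem[HHH98]{HHH98}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel.
What's up with downward collapse: Using the easy-hard technique to link
boolean and polynomial hierarchy collapses.
Technical Report UR-CS-TR-98-682, 1998. arXiv:cs/9910002.

\bibitem[HHH99]{HHH99}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel.
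A downward collapse within the polynomial hierarchy.
\emph{SIAM Journal on Computing}, 28(2):383--393, 1999.
Theorem numbers refer to arXiv:cs/9910007.

\bibitem[HHH01]{HHH01}
E.~Hemaspaandra, L.~Hemaspaandra, and H.~Hempel.
Using the no-search easy-hard technique for downward collapse.
arXiv:cs/0106037, 2001.

\bibitem[Kad88]{Kad88}
J.~Kadin.
The polynomial time hierarchy collapses if the boolean hierarchy collapses.
\emph{SIAM Journal on Computing}, 17(6):1263--1282, 1988.
Erratum in 20(2):404.

\bibitem[KL80]{KL80}
R.~Karp and R.~Lipton.
Some connections between nonuniform and uniform complexity classes.
In \emph{Proceedings of the 12th ACM Symposium on Theory of Computing},
pages 302--309, 1980.

\bibitem[Sto76]{Sto76}
L.~Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):1--22, 1976.

\bibitem[Tri10]{Tri10}
R.~Tripathi.
The 1-versus-2 queries problem revisited.
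\emph{Theory of Computing Systems}, 46(2):193--221, 2010.

\bibitem[Wra76]{Wra76}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3(1):23--33, 1976.

\end{thebibliography}

\end{document}
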